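\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\IPlim}{\operatorname*{IP-lim}}
\newcommand{\step}[1]{\par\medskip\noindent$\square$ \textit{#1}}

\title{Rigid relations of higher order along IP sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which linear relations among the values of a group-valued observable at polynomial times can hold asymptotically along an IP set. If finitely many relations are required to hold and finitely many to fail, there are exactly two obstructions: a relation that holds must be satisfied by constants, and a relation that fails cannot be a formal consequence of those that hold. In the absence of both, the prescription is realized by the generic automorphism of $[0,1]$. This carries the theory of rigidity groups from single to multiple correlations. We also show that every IP-limit of polynomial multiple correlations, in any system, already occurs in a weakly mixing system. These results answer a question of Zelada and a question of Bergelson and Zelada. For example, given distinct non-zero integer polynomials $p,q$ vanishing at zero and $r\in\N$, there is a set $E\subseteq\Z$ of uniform density $\delta\in(0,1)$ such that $E\cap(E-p(n))\cap(E-q(n))$ has uniform density less than $\delta^r$ for every $n$ in an IP set.
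\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the behavior of polynomial multiple correlations along IP sets. For single correlations, the ways in which rigidity and mixing can coexist are governed by \emph{rigidity groups}, which originate in the work of Bergelson, Kasjan and Lema\'nczyk \cite{BKL} and were developed by Zelada \cite{Z}. Our aim is to find the algebraic object that plays this role for correlations of every order, to show that the generic transformation does everything this object permits, and to draw consequences for recurrence and combinatorics.

\subsection{Motivation and background}
A \emph{system} is an invertible measure preserving transformation, or a $\Z^D$-action, on a standard probability space. We write $\Aut$ for the group of invertible Lebesgue-preserving transformations of $[0,1]$ with the weak topology. A property holds for the \emph{generic} transformation if it holds on a comeager subset of $\Aut$. The generic transformation is weakly mixing \cite{Hal}.

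Fix $d\in\N$, and let $\PP$ be the additive group of polynomials in $\Z[x_1,\dots,x_d]$ with zero constant term. A sequence $(n_k)$ in $\Z^d$ generates the \emph{IP-system} $n_\alpha=\sum_{k\in\alpha}n_k$, indexed by the finite non-empty sets $\alpha\subseteq\N$. The symbol $\IPlim_\alpha$ denotes the limit as $\min\alpha\to\infty$. A \emph{subsystem} of $(m_\alpha)$ is an IP-system generated by $n_k=m_{\beta_k}$, where $\max\beta_k<\min\beta_{k+1}$. The range of an IP-system with $|n_k|\to\infty$ is an \emph{IP set}, and a set meeting every IP set is IP$^*$.

We call $(m_\alpha)$ \emph{non-degenerate} if $\IPlim_\alpha|p(m_\alpha)|=\infty$ for every non-zero $p\in\PP$. When $d=1$, every increasing sequence in $\N$ generates such a system. They exist for every $d$: enumerate the non-zero polynomials as $p_1,p_2,\dots$, and choose $m_k$ so that $|p_i(h+m_k)|>k$ whenever $i\le k$ and $h$ is a (possibly empty) sum of distinct earlier terms. This excludes only finitely many hypersurfaces.

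Let $d=1$ for the moment. By \cite{BKL} (see \cite[Theorem 1.2]{Z}), a transformation can be rigid along some of the sequences $p_1(n_k),\dots,p_\ell(n_k)$ and mixing along the others exactly when a subgroup of finite index contains the former polynomials and none of the latter. Zelada \cite{Z} extended this to much more general sequences, and determined when all such patterns are displayed by the generic transformation.

For multiple correlations, the central objects are the sets of large returns
\[
R_\epsilon(A)=\{n\in\Z^d:\ \mu(A\cap T^{-p_1(n)}A\cap\dots\cap T^{-p_\ell(n)}A)>\mu(A)^{\ell+1}-\epsilon\},
\]
where $p_1,\dots,p_\ell\in\PP$ are distinct and non-zero. They are IP$^*$ when $\ell=1$ \cite{BFM}. For linearly independent polynomials they are syndetic \cite{FK}, and in fact IP$^*$ up to a set of zero Banach density \cite{BZ}; see also \cite{HS} for positive results along a special class of IP sets. Zelada \cite[Corollary 1.10]{Z} used rigidity groups to show that for $\ell\ge2$ they need not be IP$^*$, and Bergelson and Zelada \cite{BZ} did so for all families with $\ell\geq2$.

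The examples in \cite{Z} are non-ergodic. This is a real restriction, since for Ces\`aro averages ergodicity decides whether $R_\epsilon(A)$ is large for the family $n,2n$ \cite{BHK}. The usual passage from unitary operators to weakly mixing systems does not remove it: in a Gaussian system, pairwise independent Gaussian variables are jointly independent. Two questions were left open.

\begin{question}[{\cite[Introduction]{BZ}}]\label{q1}
For $\ell\ge2$, can $R_\epsilon(A)$ fail to be IP$^*$ in an ergodic system?
\end{question}

\begin{question}[{\cite[Question 1.12]{Z}}]\label{q2}
Let $p_1,\dots,p_\ell\in\Z[x]$, $\ell\ge2$, be linearly independent with zero constant term, and let $d^*$ denote upper Banach density. Are there $E\subseteq\Z$ and $\epsilon>0$ for which
\[
\{n\in\Z:\ d^*(E\cap(E-p_1(n))\cap\dots\cap(E-p_\ell(n)))>d^*(E)^{\ell+1}-\epsilon\}
\]
is not IP$^*$?
\end{question}

An analogue of Question \ref{q2} in $\Z^D$ was settled in \cite{BZ} under the assumption $D>\ell$. Behind both questions lies a more basic one.

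\begin{question}\label{q3}
Which relations among the points $T^{p(n)}x$, $p\in\PP$, can persist along an IP set, and which of them occur in ergodic systems?
\end{question}

\subsection{Definition and characterization of rigid relations}
Let $K$ be a closed subgroup of a finite-dimensional torus, and let $\Gamma$ be its dual group, written additively.
\begin{itemize}
\item A \textbf{relation} is a finitely supported function $c:\PP\to\Gamma$. The group $\Gamma[\PP]$ of relations is dual to $K^\PP$ through $\langle c,w\rangle=\prod_p\langle c(p),w(p)\rangle$. We write $H^\perp$ for annihilators.
\item The group $\PP$ acts on $\Gamma[\PP]$ and on $K^\PP$ by shifts. A \textbf{submodule} of $\Gamma[\PP]$ is a shift-invariant subgroup.
\item A relation is \textbf{balanced} if $\sum_pc(p)=0$, that is, if it annihilates the constant functions.
\item An \textbf{observable} of $(X,\mu,T)$ is a measurable map $\pi:X\to K$ whose law is Haar measure. For $n\in\Z^d$ it defines
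\[
\pi_n:X\to K^\PP,\qquad \pi_n(x)=\big(\pi(T^{p(n)}x)\big)_{p\in\PP}.
\]
\item A relation $c$ is \textbf{rigid} for $\pi$ along $(n_\alpha)$ if $\IPlim_\alpha\int\langle c,\pi_{n_\alpha}\rangle\,d\mu=1$, and \textbf{mixing} if this limit is $0$.
\end{itemize}
For $K=\T$, the relation $\delta_p-\delta_0$ is rigid when $T^{p(n_\alpha)}$ asymptotically fixes the function $e^{2\pi i\pi(\cdot)}$. Thus rigidity groups describe the relations with two terms. Our main result treats any number of terms.

\begin{thm}\label{main}
Let $\mathcal R$ and $\mathcal N$ be finite subsets of $\Gamma[\PP]$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] There are a system, an observable and an IP-system for which every member of $\mathcal R$ is rigid and no member of $\mathcal N$ is rigid.
\item[(ii)] Every member of $\mathcal R$ is balanced, and the submodule generated by $\mathcal R$ is disjoint from $\mathcal N$.
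\item[(iii)] There is a closed shift-invariant subgroup $H\le K^\PP$ containing the constants, with $\mathcal R\subseteq H^\perp$ and $\mathcal N\cap H^\perp=\emptyset$, that has the following property. For each non-degenerate IP-system $(m_\alpha)$, the generic $T\in\Aut$ admits an observable $\pi$ and a subsystem $(n_\alpha)$ along which the law of $\pi_{n_\alpha}$ converges weakly to the Haar measure of $H$.
\end{enumerate}
\end{thm}

In (iii), the members of $\mathcal R$ are rigid and those of $\mathcal N$ are mixing. For finite $K$ we obtain a complete list of the uniform measures on subgroups that arise as IP-limits.

\begin{cor}\label{finite}
Let $K$ be finite, let $F\subseteq\PP$ be finite, and let $L\le K^F$. The following are equivalent.
\begin{enumerate}
\item[(a)] For some system, observable and IP-system, the law of $(\pi\circ T^{p(n_\alpha)})_{p\in F}$ converges to the uniform measure on $L$.
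\item[(b)] $L$ is the restriction to $F$ of a shift-invariant subgroup of $K^\PP$ containing the constants.
\item[(c)] For each non-degenerate IP-system, the generic $T\in\Aut$ satisfies (a) along a subsystem.
\end{enumerate}
If $F=\{0,p_1,\dots,p_\ell\}$ with $p_1,\dots,p_\ell$ linearly independent, then (b) holds if and only if $L$ contains the diagonal.
\end{cor}

\begin{rem}
Take $K=\Z/a\Z$ with $a\ge2$. The rule
\[
\pi(x)+\pi(T^nx)+\pi(T^{n^2}x)=0
\]
can hold asymptotically along an IP set if and only if $a=3$. In particular, Ledrappier's three-dot rule modulo $2$ never does. The rule modulo $3$ underlies the non-ergodic example in \cite[Subsection 6.2]{Z}.
\end{rem}

\begin{rem}
The implication (ii)$\Rightarrow$(iii) fails for infinite $\mathcal N$. Let $d=1$ and $K=\T$, and suppose $\delta_{x^2}-\delta_0$ is rigid along an IP-system in $\N$. Fix $h=n_\alpha$ with $\min\alpha$ large. The identity $2hn=(h+n)^2-h^2-n^2$ and the triangle inequality show that $\delta_{2hx}-\delta_0$ is not mixing. Yet this relation lies outside the submodule generated by $\delta_{x^2}-\delta_0$.
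\end{rem}

Our second theorem answers the second half of Question \ref{q3} for all IP-limits, algebraic or not: ergodicity imposes no constraint on them.

\begin{thm}\label{wm}
Let $(X,\mu,(T^v)_{v\in\Z^D})$ be any system and let $(m_\alpha)$ be any IP-system in $\Z^d$. There exist a subsystem $(n_\alpha)$, a system $(\tilde X,\tilde\mu,(\tilde T^v)_{v\in\Z^D})$ in which $\tilde T^v$ is weakly mixing for every $v\ne0$, and a measure preserving map $\rho:\tilde X\to X$ such that
\begin{equation}\label{shadow}
\IPlim_\alpha\big\|f\circ\rho\circ\tilde T^{\mathbf p(n_\alpha)}-f\circ T^{\mathbf p(n_\alpha)}\circ\rho\big\|_{L^2(\tilde\mu)}=0
\end{equation}
for all $f\in L^2(\mu)$ and $\mathbf p\in\PP^D$. Consequently, for all $A_j\subseteq X$ measurable and $\mathbf p_j\in\PP^D$,
\[
\IPlim_\alpha\Big|\tilde\mu\Big(\bigcap_{j=0}^\ell\tilde T^{-\mathbf p_j(n_\alpha)}\rho^{-1}A_j\Big)-\mu\Big(\bigcap_{j=0}^\ell T^{-\mathbf p_j(n_\alpha)}A_j\Big)\Big|=0 .
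\]
\end{thm}

Weak mixing cannot be replaced here by mild mixing, which forces polynomial mixing of all orders along IP sets \cite{BM}.

\subsection{Applications of Theorem \ref{main}}
\subsubsection{Large returns for the generic transformation}
The answer to Question \ref{q1} is positive in a strong sense. The generic transformation is an example, for all families at once, and no power of $\mu(A)$ is a valid lower bound.

\begin{cor}\label{generic}
Let $(m_\alpha)$ be non-degenerate. The generic $T\in\Aut$ has the following property. For every $\ell\ge2$, all distinct non-zero $p_1,\dots,p_\ell\in\PP$ and every $r\in\N$, there are a set $A$ with $0<\mu(A)<1$ and a subsystem $(n_\alpha)$ such that
\[
\mu(A\cap T^{-p_1(n_\alpha)}A\cap\dots\cap T^{-p_\ell(n_\alpha)}A)<\mu(A)^r\qquad\text{for all }\alpha.
\]
\end{cor}

\subsubsection{Popular polynomial differences}
A set $E\subseteq\Z^D$ has \emph{uniform density} $d_{\rm U}(E)$ if its density along every F\o lner sequence exists and equals this number. In that case $d^*(E)=d_{\rm U}(E)$.

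\begin{cor}\label{comb}
Let $D,r\in\N$, let $\ell\ge2$, and let $\mathbf p_1,\dots,\mathbf p_\ell\in\PP^D$ be distinct and non-zero. There is a set $E\subseteq\Z^D$ such that every finite intersection of translates of $E$ has a uniform density, $0<d_{\rm U}(E)<1$, and
\[
d_{\rm U}\big(E\cap(E-\mathbf p_1(n))\cap\dots\cap(E-\mathbf p_\ell(n))\big)<d_{\rm U}(E)^r
\]
for every $n$ in some IP set.
\end{cor}

Taking $d=D=1$, $r=\ell+2$ and $\epsilon=d_{\rm U}(E)^{\ell+1}-d_{\rm U}(E)^{\ell+2}$ answers Question \ref{q2}. The corollary also removes the assumption $D>\ell$ from the result of \cite{BZ}.

\subsubsection{Independent polynomials and corners}
From the viewpoint of Ces\`aro averages, linearly independent families are the simplest ones. Along IP sets they reproduce the full counting problem for corners.

\begin{cor}\label{corners}
Let $p_1,\dots,p_\ell\in\PP$ be linearly independent, let $K_0$ be a finite abelian group, and let $B\subseteq K_0^\ell$. For the generic $T\in\Aut$ there are a set $A$ with $\mu(A)=|B|/|K_0|^\ell$ and a non-degenerate IP-system such that
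\[
\IPlim_\alpha\mu\Big(A\cap\bigcap_{j=1}^\ell T^{-p_j(n_\alpha)}A\Big)
=\frac{\#\{(u,t)\in K_0^\ell\times K_0:\ u,\,u+te_1,\dots,u+te_\ell\in B\}}{|K_0|^{\ell+1}}.
\]
Here $te_j\in K_0^\ell$ has $t$ in position $j$ and zeros elsewhere.
\end{cor}

So any lower bound, in terms of $\mu(A)$, for IP-limits along $n,n^2,\dots,n^\ell$ in weakly mixing systems is also a lower bound for the density of $\ell$-dimensional corners.

\begin{rem}
Two problems are not settled here. First, Theorem \ref{main} classifies linear relations; we do not describe all IP-limit laws. Second, our results concern infinite IP sets. Whether multiple recurrence must occur within every sufficiently long \emph{finite} IP set is tied to the density polynomial Hales--Jewett conjecture (see \cite{BZ}), and we make no progress on that.
\end{rem}

In Section 2 we realize finite shift-invariant groups by generic transformations. Section 3 deduces Theorem \ref{main} and Corollary \ref{finite}. Section 4 proves Theorem \ref{wm} and is independent of the other sections. The applications are proved in Section 5.

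We will repeatedly use the following consequence of the pigeonhole principle, applied to the sums $m_{k+1}+\dots+m_i$:
\begin{equation}\label{pigeon}
\text{for all }q,k\in\N\text{ there is a }\beta\text{ with }\min\beta>k\text{ and }m_\beta\in q\Z^d.
\end{equation}

\section{The case of a finite group in (ii)$\Rightarrow$(iii)}
Let $G$ be a finite abelian group. A \textbf{pattern group} is a finite shift-invariant subgroup $W\le G^\PP$. Since $\PP$ acts on $W$ through a finite group of permutations, there is an $M\in\N$, a \emph{period} of $W$, such that
\[
w(p+Mq)=w(p)\qquad(w\in W,\ p,q\in\PP).
\]

\begin{thm}\label{pattern}
Let $G$ be a finite abelian group and let $(m_\alpha)$ be non-degenerate. The generic $T\in\Aut$ commutes with a free measure preserving action $(S^g)_{g\in G}$ that has the following property. For every pattern group $W\le G^\PP$ there is a subsystem $(n_\alpha)$ such that
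\begin{equation}\label{limit}
\IPlim_\alpha\int\prod_{p\in F}f_p\circ T^{p(n_\alpha)}\,d\mu=\frac1{|W|}\sum_{w\in W}\int\prod_{p\in F}f_p\circ S^{w(p)}\,d\mu
\end{equation}
for all finite $F\subseteq\PP$ and all $f_p\in L^\infty(\mu)$.
\end{thm}

We work in the Polish space $\mathfrak A$ of measure preserving actions of $\Z\times G$ on $X=[0,1]$, whose elements we write as pairs $(T,S)$. The return to single transformations uses the following result of Melleray, which extends a theorem of Ageev \cite{Ag}.

\begin{thm}[\cite{Mel}]\label{mel}
Let $\Delta$ be a finitely generated subgroup of a countable abelian group $\Delta'$. Under the restriction map from measure preserving $\Delta'$-actions on $[0,1]$ to $\Delta$-actions, the preimage of every meager set is meager.
\end{thm}

A \emph{tuple} is a family $\mathbf f=(f_p)_{p\in\PP}$ of measurable functions with $|f_p|\le1$ and $f_p=1$ for all but finitely many $p$. Given $(T,S)\in\mathfrak A$, put
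\[
C_n(\mathbf f)=\int\prod_pf_p\circ T^{p(n)}d\mu,\qquad
w\mathbf f=(f_p\circ S^{w(p)})_p,\qquad
C_W(\mathbf f)=\frac1{|W|}\sum_{w\in W}C_0(w\mathbf f).
\]
Enumerate the non-constant monomials as $q_1,q_2,\dots$, and let $\PP_r\cong\Z^r$ be the group generated by the first $r$ of them.

\subsection{Step 1: Realizing a pattern group at a single time}
\begin{lem}\label{single}
There is a dense $G_\delta$ set $\Omega\subseteq\mathfrak A$ such that every $(T,S)\in\Omega$ has $S$ free and satisfies the following condition.
\begin{enumerate}
\item[$(\star)$] Given a pattern group $W$ with period $M$, finitely many tuples, $\epsilon>0$ and $k\in\N$, there is a $\beta$ with $\min\beta>k$ and $m_\beta\in M\Z^d$ such that $|C_{m_\beta}(\mathbf f)-C_W(\mathbf f)|<\epsilon$ for each of these tuples.
\end{enumerate}
\end{lem}

\begin{proof}
The perturbation below is an approximation by conjugation in the manner of Anosov and Katok \cite{AK}. Its frequencies are chosen by equidistribution, as in \cite[Section 2]{Z}.

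\step{Reduction to countably many open conditions.} Fix $r,M,j,k\in\N$, a finite set $F\subseteq\PP_r$, and a shift-invariant subgroup $W_0\le G^{\PP_r/M\PP_r}$. There are countably many such data. Call a tuple \emph{elementary} if $f_p=1$ for $p\notin F$ and every $f_p$ is constant on the dyadic intervals of length $2^{-j}$. The quantity $C_{W_0}(\mathbf f)$ makes sense for these tuples.

Let $\mathcal O$ be the set of $(T,S)$ for which some $\beta$ with $\min\beta>k$ and $m_\beta\in M\Z^d$ satisfies
\[
\max_{\mathbf f\text{ elementary}}|C_{m_\beta}(\mathbf f)-C_{W_0}(\mathbf f)|<1/k.
\]
The maximum is over a compact finite-dimensional set, so $\mathcal O$ is open.

Suppose $(T,S)$ belongs to all these sets. The restriction of a pattern group of period $M$ to $\PP_r$ is one of the groups $W_0$, and restriction maps uniform measure to uniform measure. Moreover, changing one $f_p$ by $\eta$ in $L^1$ changes $C_n$ and $C_W$ by at most $\eta$, for every $n$. Hence $(\star)$ holds.

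Free actions form a dense $G_\delta$ subset of $\mathfrak A$ \cite[Section 10]{Kec}. It therefore remains to prove that each $\mathcal O$ is dense.

\step{Choice of the time and the frequencies.} Fix $(T,S)\in\mathfrak A$, a large $N\in\N$ and a small $\eta>0$. Let $\vartheta$ be uniform in $(0,\eta)$. For each non-zero $a\in\Z^r$, non-degeneracy gives
\[
\IPlim_\beta\ \frac1\eta\int_0^\eta\exp\Big(2\pi i\,\vartheta\sum_{s=1}^ra_sq_s(m_\beta)\Big)d\vartheta=0.
\]
Thus the law of $(\vartheta q_1(m_\beta),\dots,\vartheta q_r(m_\beta))$ tends to Haar measure on $\T^r$. Write $\|\cdot\|$ for the distance to $\Z$. By \eqref{pigeon} we can choose $\beta$ with $\min\beta>k$ and $n:=m_\beta\in NM\Z^d$, together with $\theta_1,\dots,\theta_r\in(0,\eta)$, such that
\begin{equation}\label{freq}
\big\|q_{s'}(n)\theta_s-\delta_{ss'}/M\big\|<\eta\qquad(1\le s,s'\le r).
\end{equation}

\step{The perturbed action.} Put $\theta=(\theta_1,\dots,\theta_r)$. On $Z=\Z/N\Z\times W_0\times\T^r$ with Haar measure, let
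\[
R(i,w,t)=(i+1,w,t+\theta).
\]
Define $\psi:\T^r\to\PP_r/M\PP_r$ by $\psi(t)=\sum_s\lfloor Mt_s\rfloor q_s$. For $z=(i,w,t)$ with $0\le i<N$, set $V_z=T^iS^{w(\psi(t))}$. On $X\times Z$ consider
\[
T'(x,z)=(V_{Rz}V_z^{-1}x,\ Rz),\qquad S'^g(x,z)=(S^gx,z).
\]
These maps preserve the product measure and commute, and
\[
T'^m(x,z)=(V_{R^mz}V_z^{-1}x,\ R^mz)\qquad(m\in\Z).
\]

We have $V_{Rz}V_z^{-1}=T$ unless $i=N-1$ or $\psi(t+\theta)\ne\psi(t)$. Hence
\begin{equation}\label{close}
V_{Rz}V_z^{-1}=T\quad\text{outside a set of $z$ of measure at most }1/N+rM\eta .
\end{equation}

Now let $p=\sum_sa_sq_s\in F$ and write $|p|_1=\sum_s|a_s|$. Then $N$ divides $p(n)$. By \eqref{freq}, $\|p(n)\theta_s-a_s/M\|\le|p|_1\eta$ for every $s$. So, outside a set of $t$ of measure at most $rM|p|_1\eta$,
\[
\psi(t+p(n)\theta)=\psi(t)+p,\qquad\text{and therefore}\qquad V_{R^{p(n)}z}V_z^{-1}=S^{w(\psi(t)+p)-w(\psi(t))}.
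\]
The common factor $S^{-w(\psi(t))}$ preserves $\mu$. For fixed $t$, the function $w(\psi(t)+\cdot)$ is uniformly distributed in $W_0$. Consequently, for every elementary tuple, regarded as a tuple of functions of the first coordinate,
\begin{equation}\label{good}
\Big|\int_{X\times Z}\prod_{p\in F}f_p\circ T'^{p(n)}-C_{W_0}(\mathbf f)\Big|\le2rM\eta\sum_{p\in F}|p|_1 .
\end{equation}
The value of $C_{W_0}(\mathbf f)$ is the same for $S'$ as for $S$.

\step{Return to $[0,1]$.} The weak topology on $\Aut$ is the weak operator topology. Hence a basic neighborhood of $(T,S)$ prescribes, up to a small error, the numbers $\mu(I\cap T^{-1}I')$ and $\mu(I\cap S^{-g}I')$ for dyadic intervals $I,I'$ of some length $2^{-j'}$, and we may assume $j'\ge j$.

Choose an isomorphism of measure spaces $X\times Z\to X$ that carries $I\times Z$ onto $I$ for each such interval, and use it to transport $(T',S')$ to $X$. This preserves all correlations of functions that are constant on these intervals. If $1/N$ and $\eta$ are small enough, the resulting action lies in the given neighborhood by \eqref{close}, and in $\mathcal O$ by \eqref{good}.
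\end{proof}

\subsection{Step 2: From single times to an IP-system}
\begin{lem}\label{ip}
If $(T,S)$ satisfies $(\star)$, then for every pattern group $W$ there is a subsystem $(n_\alpha)$ for which \eqref{limit} holds.
\end{lem}

\begin{proof}
Let $M$ be a period of $W$. For $h\in\Z^d$ define
\[
(\tau_hp)(x)=p(x+h)-p(h).
\]
The map $\tau_h$ is an automorphism of $\PP$ with inverse $\tau_{-h}$. If $h\in M\Z^d$, then $\tau_hp-p\in M\PP$, so $w(\tau_hp)=w(p)$ for all $w\in W$.

Given a tuple $\mathbf f$, define a tuple $\mathbf f^h$ by $f^h_{\tau_hp}=f_p\circ T^{p(h)}$. Since $T$ and $S$ commute, for $h\in M\Z^d$ we obtain
\begin{equation}\label{compose}
C_{h+n}(\mathbf f)=C_n(\mathbf f^h),\qquad C_W(\mathbf f^h)=\frac1{|W|}\sum_{w\in W}C_h(w\mathbf f).
\end{equation}

Let $F_1\subseteq F_2\subseteq\cdots$ be finite sets exhausting $\PP$. Let $\mathcal T_k$ consist of the tuples that equal $1$ outside $F_k$ and whose entries have the form $1_I\circ S^g$, where $g\in G$ and $I$ is a dyadic interval of length at least $2^{-k}$. These sets are finite and increasing, and each is closed under $\mathbf f\mapsto w\mathbf f$.

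By $(\star)$ and \eqref{compose}, we can choose $n_k=m_{\beta_k}\in M\Z^d$ recursively, with $\min\beta_k>\max\beta_{k-1}$, so that
\begin{equation}\label{rec}
\Big|C_{h+n_k}(\mathbf f)-\frac1{|W|}\sum_{w\in W}C_h(w\mathbf f)\Big|<2^{-k}
\end{equation}
for all $\mathbf f\in\mathcal T_k$ and all $h\in\{0\}\cup\{n_\alpha:\max\alpha<k\}$. We claim that
\[
|C_{n_\alpha}(\mathbf f)-C_W(\mathbf f)|\le\sum_{k\in\alpha}2^{-k}\qquad(\mathbf f\in\mathcal T_{\min\alpha}).
\]
If $\alpha$ is a singleton, this is \eqref{rec} with $h=0$. Otherwise put $k=\max\alpha$ and $h=n_{\alpha\setminus\{k\}}$. Apply \eqref{rec}, and then the induction hypothesis to each $w\mathbf f$. Since $W$ is a group, $C_W(w\mathbf f)=C_W(\mathbf f)$, and the claim follows.

This proves \eqref{limit} for indicators of dyadic intervals. Multilinearity and approximation in $L^1$ give the general case.
\end{proof}

\subsection{Step 3: The proof of Theorem \ref{pattern}}
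Let $\Omega$ be the set from Lemma \ref{single}, and let $\mathcal G\subseteq\Aut$ consist of all conjugates of the first coordinates of elements of $\Omega$. The set $\mathcal G$ is analytic, so it has the Baire property. Its preimage in $\mathfrak A$ contains $\Omega$, so by Theorem \ref{mel} it is not meager. Since $\mathcal G$ is invariant under conjugation and $\Aut$ has a dense conjugacy class \cite{Hal}, the topological zero-one law shows that $\mathcal G$ is comeager.

Freeness and $(\star)$ are preserved by conjugation. Lemma \ref{ip} therefore applies to every $T\in\mathcal G$. \qed

\section{The proof of the main theorem}
Necessity of the balance condition rests on the IP polynomial Szemer\'edi theorem of Bergelson and McCutcheon, in the following form.

\begin{thm}[\cite{BM}; see also \cite{ZK}]\label{bm}
Let $(X,\mu,T)$ be a system, let $\mu(A)>0$, and let $F\subseteq\PP$ be finite. Every IP-system in $\Z^d$ has a subsystem $(n_\alpha)$ along which $\IPlim_\alpha\mu\big(\bigcap_{p\in F}T^{-p(n_\alpha)}A\big)$ exists and is positive.
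\end{thm}

For sufficiency we need the residual finiteness of modules over Laurent polynomial rings. This classical fact is dual to the density of periodic points in \cite{KS}. It plays the role that separation by subgroups of finite index \cite[Lemma 3.15]{BKL} plays for rigidity groups. We include the short proof.

\begin{lem}\label{resfin}
Let $Q$ be a finitely generated module over $\Lambda=\Z[t_1^{\pm1},\dots,t_r^{\pm1}]$. Any finite set of non-zero elements of $Q$ is disjoint from some submodule of finite index.
\end{lem}

\begin{proof}
By taking intersections, it suffices to treat one element $v\ne0$. Choose a maximal ideal $\mathfrak m$ containing the annihilator of $v$. By Krull's intersection theorem, each element of $\bigcap_j\mathfrak m^jQ$ is killed by a member of $1+\mathfrak m$. Hence $v\notin\mathfrak m^jQ$ for some $j$.

The field $\Lambda/\mathfrak m$ is finitely generated as a ring, so it is finite. Each $\mathfrak m^iQ/\mathfrak m^{i+1}Q$ is a finite-dimensional vector space over it. Thus $Q/\mathfrak m^jQ$ is finite.
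\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii):
\step{The rigid relations form a submodule.} A relation $c$ is rigid exactly when $\langle c,\pi_{n_\alpha}\rangle\to1$ in measure. So the rigid relations form a group. Shifting $c$ by $q\in\PP$ composes $\langle c,\pi_n\rangle$ with $T^{\pm q(n)}$, which does not change its integral. The rigid relations therefore form a submodule containing $\mathcal R$ and disjoint from $\mathcal N$.

\step{Rigid relations are balanced.} Let $c$ have support $F$, and suppose $\sum_pc(p)\ne0$. Pick $k\in K$ with $\langle\sum_pc(p),k\rangle\ne1$. By continuity there are $\eta>0$ and an open neighborhood $V$ of $k$ such that $|\langle c,w\rangle-1|\ge\eta$ whenever $w(p)\in V$ for all $p\in F$.

The set $A=\pi^{-1}V$ has positive measure, and $|\langle c,\pi_n\rangle-1|\ge\eta$ on $\bigcap_{p\in F}T^{-p(n)}A$. By Theorem \ref{bm}, $c$ is not rigid.

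\medskip
(ii)$\Rightarrow$(iii):
\step{Finding a pattern group.} Choose $r$ so that all members of $\mathcal R\cup\mathcal N$ are supported in $\PP_r$. Since $\Gamma$ is finitely generated, $\Gamma[\PP_r]$ is a finitely generated module over $\Z[\PP_r]\cong\Lambda$. By (ii), the members of $\mathcal N$ are non-zero in $\Gamma[\PP_r]/\Lambda\mathcal R$. Lemma \ref{resfin} provides a submodule $\mathcal M\le\Gamma[\PP_r]$ of finite index that contains $\mathcal R$ and is disjoint from $\mathcal N$.

Its annihilator $W_0\le K^{\PP_r}$ is finite and shift-invariant, and $W_0^\perp=\mathcal M$. The elements of $W_0$ take values in the finite group
\[
G=\{k\in K:\ |W_0|k=0\}.
\]
Compose them with the projection $\PP\to\PP_r$ that kills the remaining monomials. This gives a pattern group $W\le G^\PP$ with $W^\perp\cap\Gamma[\PP_r]=\mathcal M$.

Let $H$ be the sum of $W$ and the group of constant functions in $K^\PP$. It is closed and shift-invariant, and $H^\perp$ consists of the balanced members of $W^\perp$. Hence $\mathcal R\subseteq H^\perp$ and $\mathcal N\cap H^\perp=\emptyset$.

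\step{Finding the observable.} For generic $T$, let $S$ and $(n_\alpha)$ be given by Theorem \ref{pattern} for $G$ and $W$. Choose a measurable fundamental domain $Y$ for the free action $S$. As $Y$ is non-atomic, there is a map $\xi:Y\to K$ taking normalized Lebesgue measure to Haar measure. Define
\[
\pi(S^gy)=\xi(y)+g\qquad(y\in Y,\ g\in G).
\]
Then $\pi$ is an observable and $\pi\circ S^g=\pi+g$. For any relation $c$, apply \eqref{limit} to $f_p=\langle c(p),\pi(\cdot)\rangle$ to get
\[
\IPlim_\alpha\int\langle c,\pi_{n_\alpha}\rangle\,d\mu
=\Big(\int\Big\langle\sum_pc(p),\pi\Big\rangle d\mu\Big)\Big(\frac1{|W|}\sum_{w\in W}\langle c,w\rangle\Big)=1_{H^\perp}(c).
\]
These are the Fourier coefficients of the Haar measure of $H$, so (iii) holds.

\medskip
(iii)$\Rightarrow$(i): This follows because non-degenerate IP-systems exist.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
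Regard $\Gamma^F$ as the set of relations supported in $F$, and put $\mathcal R=L^\perp\subseteq\Gamma^F$ and $\mathcal N=\Gamma^F\setminus L^\perp$. Both sets are finite.

Statement (a) implies (i) in Theorem \ref{main}. If $H$ is a subgroup as in (b), then $H^\perp$ is a submodule of balanced relations with $H^\perp\cap\Gamma^F=L^\perp$, so (b) implies (ii). The subgroup $H$ in (iii) satisfies $H^\perp\cap\Gamma^F=L^\perp$, so its restriction to $F$ is $L$. Thus (iii) implies both (b) and (c). Clearly (c) implies (a).

For the last assertion, (b) obviously forces $L$ to contain the diagonal. Conversely, suppose it does, and let $H$ be the group of all $w\in K^\PP$ whose every shift restricts on $F$ to an element of $L$. It is shift-invariant and contains the constants. Given $(y_0,\dots,y_\ell)\in L$, linear independence lets us define
\[
w\Big(\sum_ja_jp_j\Big)=y_0+\sum_ja_j(y_j-y_0)\qquad(a_j\in\Z),
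\]
and we put $w=0$ outside the group generated by the $p_j$. On $F$, each shift of $w$ is either zero or a diagonal translate of $(y_0,\dots,y_\ell)$. So $w\in H$, and $H$ restricts onto $L$.
\end{proof}

\section{The proof of Theorem \ref{wm}}
The idea is to place independent copies of $X$ on the points of a Poisson process. The points are then moved by a transformation that has no finite invariant set but is nearly the identity at the times $p(n_\alpha)$.

\subsection{A rigid transformation of an infinite measure space}
\begin{lem}\label{infinite}
For every IP-system $(m_\alpha)$ in $\Z^d$ there exist a subsystem $(n_\alpha)$ and an invertible measure preserving transformation $U$ of a non-atomic, $\sigma$-finite, infinite standard measure space such that:
\begin{enumerate}
\item[(U.1)] $\IPlim_\alpha U^{p(n_\alpha)}=\Id$ strongly on $L^2$, for every $p\in\PP$;
\item[(U.2)] for $a\ne0$, the only $U^a$-invariant function in $L^2$ is $0$.
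\end{enumerate}
\end{lem}

\begin{proof}
\step{Construction.} Enumerate $\PP$ as $p_1,p_2,\dots$, and set $N_0=1$. At stage $k$, first choose a multiple $N_k$ of $2N_{k-1}$ such that
\begin{equation}\label{growth}
N_k\ge2^kN_{k-1},\qquad N_k\ge2^k|p_i(n_\alpha)|\quad(i\le k,\ \max\alpha<k).
\end{equation}
Then use \eqref{pigeon} to choose the next generator $n_k=m_{\beta_k}\in N_k\Z^d$.

Let $Z=\varprojlim\Z/N_k\Z$, with Haar measure $\zeta$. Put $\psi_k(z)=k$ if $z\bmod N_k$ lies in $[0,N_k/2)$, and $\psi_k(z)=0$ otherwise. For $m\in\Z$,
\begin{equation}\label{slow}
\zeta\{z:\psi_k(z+m)\ne\psi_k(z)\}\le2|m|/N_k,
\end{equation}
and the left side depends only on $m\bmod N_k$. By the Borel--Cantelli lemma,
\[
\phi_m(z)=\sum_{k\ge1}\big(\psi_k(z+m)-\psi_k(z)\big)
\]
is almost surely a finite sum. On $Z\times\Z$, with the product of $\zeta$ and counting measure, define $U(z,t)=(z+1,t+\phi_1(z))$. Then $U^m(z,t)=(z+m,t+\phi_m(z))$.

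\step{Proof of (U.1).} Let $p=p_i$, $\min\alpha\ge i$ and $m=p(n_\alpha)$. If $k\le\min\alpha$, then $N_k$ divides $m$, and the $k$-th term of $\phi_m$ vanishes. If $k>\min\alpha$, then
\[
m\equiv p(n_{\alpha\cap[1,k)})\pmod{N_k}.
\]
By \eqref{growth} and \eqref{slow}, the $k$-th term then vanishes outside a set of measure $2^{1-k}$. Hence $\zeta\{\phi_m\ne0\}\le2^{1-\min\alpha}$. Also $m\to0$ in $Z$ as $\min\alpha\to\infty$. This gives (U.1) for indicators of sets $C\times\{t\}$ with $C$ a cylinder, and these span a dense subspace.

\step{Proof of (U.2).} Let $m=N_k/2$. The terms of $\phi_m$ with index below $k$ vanish, and the $k$-th term is $\pm k$. All later terms vanish outside a set of measure at most $\sum_{j>k}N_k/N_j\le2^{-k}$. It follows that $U^{N_k/2}\to0$ weakly on $L^2$, so $U$ has no non-zero invariant function in $L^2$. If $g\in L^2$ is $U^a$-invariant, then $\sum_{i=0}^{|a|-1}|g|\circ U^i$ is $U$-invariant. Thus $g=0$.
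\end{proof}

\subsection{The Poisson suspension}
We recall two standard facts; see \cite[Chapter 9]{CFS} and \cite{Roy}. An invertible measure preserving map $V$ of a $\sigma$-finite standard space induces a probability preserving map $V_*$ of the associated Poisson process, and $V\mapsto V_*$ is a homomorphism. The $L^2$-space of the process is the symmetric Fock space over the $L^2$-space of the base, with $V_*$ acting by tensor powers. Consequently:
\begin{enumerate}
\item[(P.1)] if $V\to\Id$ strongly on $L^2$, then $V_*\to\Id$ strongly;
\item[(P.2)] if $V$ has no non-zero invariant function in $L^2$, then $V_*$ is weakly mixing.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{wm}]
Take $(n_\alpha)$ and $U$ from Lemma \ref{infinite}. Let $B$ be the $D$-th Cartesian power of the space on which $U$ acts, and write $U^v=U^{v_1}\times\dots\times U^{v_D}$ for $v\in\Z^D$. Let $(\tilde X,\tilde\mu)$ be the Poisson process on $X\times B$ with the product measure as intensity, and set
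\[
\tilde T^v=(T^v\times U^v)_*.
\]

\step{Weak mixing.} Suppose $v_j\ne0$ and $g\in L^2(X\times B)$ is invariant under $T^v\times U^v$. Integrate $|g|^2$ over all variables except the $j$-th coordinate of $B$, and take the square root. The result is a $U^{v_j}$-invariant function in $L^2$, so $g=0$ by (U.2). By (P.2), $\tilde T^v$ is weakly mixing.

\step{The map $\rho$.} Identify $B$, as a measure space, with $[0,\infty)$. Almost every configuration contains a unique point with smallest $B$-coordinate. Let $\rho$ be the $X$-coordinate of that point. Given the $B$-coordinates, the $X$-coordinates are independent with law $\mu$, so $\rho$ is measure preserving. Moreover,
\[
\rho\circ(T^v\times\Id)_*=T^v\circ\rho .
\]

\step{Proof of \eqref{shadow}.} We have $\tilde T^v=(\Id\times U^v)_*\circ(T^v\times\Id)_*$, and the second factor preserves $\tilde\mu$. Therefore
\[
\|f\circ\rho\circ\tilde T^v-f\circ T^v\circ\rho\|_2=\|f\circ\rho\circ(\Id\times U^v)_*-f\circ\rho\|_2 .
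\]
For $v=\mathbf p(n_\alpha)$, the right side tends to $0$ by (U.1) and (P.1). The last assertion of the theorem follows by replacing the factors one at a time.
\end{proof}

\section{Applications to IP$^*$-recurrence}
\subsection{The proof of Corollary \ref{generic}}
There are countably many choices of the polynomials and of $r$, so we may fix them. Adding polynomials only shrinks the intersection, so we may assume $\ell=2$. As in \cite{BHK} and \cite{Z}, the set $A$ comes from Behrend's construction \cite{Beh}, which we recall for the pattern at hand.

\step{The limit law.} Choose $x_0\in\Z^d$ so that $0$, $a=p_1(x_0)$ and $b=p_2(x_0)$ are distinct. Let $N\in\N$ and $K=\Z/N\Z$. The functions $p\mapsto u+t\,p(x_0)$, with $u,t\in K$, form a shift-invariant subgroup of $K^\PP$ containing the constants. By Corollary \ref{finite}, the generic $T$ has an observable $\pi$ and a subsystem $(n_\alpha)$ such that, for every $B\subseteq K$, the set $A=\pi^{-1}B$ satisfies
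\begin{equation}\label{three}
\IPlim_\alpha\mu(A\cap T^{-p_1(n_\alpha)}A\cap T^{-p_2(n_\alpha)}A)=\frac{\#\{(u,t):u,\ u+at,\ u+bt\in B\}}{N^2}.
\end{equation}

\step{The choice of $N$ and $B$.} List $0,a,b$ as $e_1<e_2<e_3$, and put $Q=e_3-e_1\ge2$. For large $k$, let $h=Q^k$ and $N=(Qh)^k$. Consider the integers with $k$ digits in base $Qh$, all less than $h$. Let $B$ consist of those for which the sum of the squares of the digits takes its most frequent value. The density $\delta=|B|/N$ satisfies
\[
k^{-1}Q^{-3k}\le\delta\le Q^{-k}.
\]

Suppose the three elements $y_i=u+e_it$ lie in $B$. Then
\[
(e_3-e_2)y_1+(e_2-e_1)y_3\equiv Qy_2\pmod N .
\]
No carries occur on either side, and both sides are less than $N$. So the equation holds digit by digit. Strict convexity of the Euclidean ball gives $y_1=y_2=y_3$, and hence $at\equiv0\pmod N$. This leaves at most $|a|$ values of $t$.

The limit in \eqref{three} is therefore at most $|a|\delta/N$. Since $N=Q^{k(k+1)}$, this is less than $\delta^r=\mu(A)^r$ when $k$ is large. Discarding finitely many generators makes the inequality valid for every $\alpha$. \qed

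\subsection{The proof of Corollary \ref{comb}}
For large $t\in\N$, the surjective homomorphism $\varphi:\Z^D\to\Z$ given by
\[
\varphi(v)=v_1+tv_2+\dots+t^{D-1}v_D
\]
makes the polynomials $p_j=\varphi\circ\mathbf p_j$ distinct and non-zero. Apply Corollary \ref{generic} with exponent $r+1$. We obtain a weakly mixing $T$, a set $A$ of measure $\delta\in(0,1)$ and a non-degenerate IP-system along which all the correlations are less than $\delta^{r+1}$.

By the Jewett--Krieger theorem \cite{Kr}, we may take $T$ to be a uniquely ergodic homeomorphism of a Cantor set. Replacing $A$ by a clopen set $A'$ changes each correlation by at most $(\ell+1)\mu(A\triangle A')$. Since $\delta^{r+1}<\delta^r$, we can choose $A'$ with $0<\mu(A')<1$ and
\[
\mu\Big(A'\cap\bigcap_{j=1}^\ell T^{-p_j(n_\alpha)}A'\Big)<\mu(A')^r\qquad\text{for all }\alpha .
\]

Fix any point $x$ and put $E=\{v\in\Z^D:T^{\varphi(v)}x\in A'\}$. The action $v\mapsto T^{\varphi(v)}$ is uniquely ergodic, so averages of continuous functions along any F\o lner sequence converge uniformly to their integrals. Hence
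\[
d_{\rm U}\Big(\bigcap_i(E-v^{(i)})\Big)=\mu\Big(\bigcap_iT^{-\varphi(v^{(i)})}A'\Big)
\]
for any finitely many $v^{(i)}\in\Z^D$, and the corollary follows. \qed

\subsection{The proof of Corollary \ref{corners}}
Let $K=K_0^\ell$ and $F=\{0,p_1,\dots,p_\ell\}$. The subgroup
\[
L=\{(u,u+te_1,\dots,u+te_\ell):\ u\in K,\ t\in K_0\}\le K^F
\]
contains the diagonal. Apply Corollary \ref{finite} and take $A=\pi^{-1}B$. \qed

\end{document}
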